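\documentclass[envcountsame,11pt]{llncs}
\usepackage{amsmath,amssymb,graphicx}

\newcommand{\MLR}{\mathbf{MLR}}
\newcommand{\KLR}{\mathbf{KLR}}
\newcommand{\TMR}{\mathbf{TMR}}
\newcommand{\TPR}{\mathbf{TPR}}
\newcommand{\TIR}{\mathbf{TIR}}
\newcommand{\PMR}{\mathbf{PMR}}
\newcommand{\PPR}{\mathbf{PPR}}
\newcommand{\PIR}{\mathbf{PIR}}
\newcommand{\High}{\mathrm{High}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cs}{2^{\omega}}
\newcommand{\fs}{2^{<\omega}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Oracles that close the gap between non-monotonic and Martin-L\"of randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Liu and Meng recently proved that computable non-monotonic betting strategies do not characterize Martin-L\"of randomness. We ask how much non-computable information these strategies lack. For monotonic strategies, the oracles that close the gap are known to be nearly PA-complete.

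We show that if Kolmogorov-Loveland randomness relative to an oracle $D$ implies Martin-L\"of randomness, then $D$ computes, for infinitely many $n$, a list of half of the strings of length $n$, all of them nearly incompressible. Hence $D$ computes a diagonally non-computable function, and if $D$ is computably enumerable or Martin-L\"of random, it computes the halting problem. The case of the empty oracle is a new and short proof of the theorem of Liu and Meng.

In contrast, no non-trivial problem with computably bounded answers is solved by all such oracles. In particular, there is an oracle that computes no Martin-L\"of random sequence, and yet computes a martingale and a non-adaptive injection strategy that together succeed on every non-random sequence. Permutation strategies, on the other hand, need exactly the same oracles as monotonic ones.
\end{abstract}

\section{Introduction}

A binary sequence is computably random if no computable strategy wins unbounded capital by betting on its bits from left to right. Martin-L\"of randomness is stronger, but its characterization by betting uses capital functions that can only be approximated from below. Muchnik, Semenov and Uspensky~\cite{MSU} asked whether the difference disappears when a computable strategy may choose the order in which it reads the bits. The resulting notion is Kolmogorov-Loveland randomness.

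Miller and Nies~\cite{MN} proposed non-adaptive variants, in which the order is a fixed permutation or injection. Kastermans and Lempp~\cite{KL} separated these from Martin-L\"of randomness, and Bienvenu, H\"olzl, Kr\"aling and Merkle~\cite{BHKM} determined all inclusions among them. The original question remained open until Liu and Meng~\cite{LM} answered it in the negative.

So every one of these games falls short of Martin-L\"of randomness, and one would like to know by how much. The usual way to measure such a gap is by oracles. For a randomness notion $\mathbf R$, let
\[
\High(\mathbf R)=\{D:\ \mathbf R^D\subseteq\MLR\}.
\]
These are the oracles with whose help the strategies catch every sequence that is not Martin-L\"of random. The strategies may use $D$, but the tests that define $\MLR$ may not.

For computable randomness this class has been studied closely. Franklin, Stephan and Yu~\cite{FSY} showed that it contains every oracle of PA degree, and that each of its members computes a Martin-L\"of random sequence. Greenberg, Miller and Nies~\cite{GMN} showed that its members compute diagonally non-computable (DNC) functions with arbitrarily slowly growing computable bounds. Lu Liu~\cite{Liu} showed that they need not have PA degree. For the class $\KLR$ of Kolmogorov-Loveland random sequences, the theorem of Liu and Meng says that $\High(\KLR)$ contains no computable oracle. Kjos-Hanssen~\cite{KH} has settled the dual question of lowness. As far as we know, it was open whether $\High(\KLR)$ excludes any non-computable oracle, and whether it contains any oracle that does not already suffice for monotonic strategies.

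We answer both questions. First, every $D\in\High(\KLR)$ can list, for infinitely many $n$, half of the strings of length $n$ while avoiding all compressible ones (Theorem~\ref{thm:main}). Consequently no incomplete c.e.\ oracle suffices, however fast the functions it computes may grow, and no oracle below an incomplete random sequence suffices. Second, non-monotonicity does make up for a large part of the missing information. Already for total injection strategies there is a sufficient oracle that computes no computably bounded DNC function, and hence no random sequence (Theorem~\ref{thm:tir}). Third, permutation strategies gain nothing over monotonic ones (Theorem~\ref{thm:ppr}). Figure~\ref{fig:summary} shows the resulting picture. We do not obtain an exact description of $\High(\KLR)$.

The outline of the proof of Theorem~\ref{thm:main} comes from Liu and Meng. Like them, we impose one condition on each of infinitely many disjoint blocks, and we divide the runs of a strategy, once and for all, into those that read the blocks and those that leave much of them unread. We also follow them in using a limit superior to recognize suitable blocks, and in fixing the value of a block after the strategies that read it have placed their bets. Their blocks, however, are described by programs that simulate the strategies, so relativizing their proof gives only $\KLR^D\ne\MLR^D$. We need blocks that can be described without $D$. We use intervals, with conditions on the number of ones they contain. Congruence conditions were used against non-monotonic strategies by Petrovi\'c~\cite{Pet}. The main new ingredient is Lemma~\ref{lem:stability}, which makes the division of the runs robust enough to appear on intervals whose endpoints have low complexity.

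\paragraph{Notation.}
We write $\fs$ for the set of binary strings, $\epsilon$ for the empty string, $\cs$ for the set of infinite binary sequences, and $\lambda$ for the uniform measure. The restriction of $X$ to its first $n$ bits, or to a set $I$ of positions, is $X\uh n$, or $X\uh I$. For a string or finite partial assignment $v$, the set of sequences that agree with $v$ is $[v]$. Prefix-free complexity is denoted by $\K$. An \textbf{order} is a non-decreasing unbounded function from $\N$ to $\N$. A total function $f$ is \textbf{DNC} if $f(e)\neq\varphi_e(e)$ whenever $\varphi_e(e)$ is defined. We fix a universal Martin-L\"of test $(V_c)$ with $\lambda(V_c)\le2^{-c}$. See~\cite{DH} for background.

\section{Betting with an oracle}

We use the definitions of~\cite{BHKM}, relativized to an oracle $D$.

\begin{definition}
A \textbf{martingale} is a partial function $d:\fs\to\Q_{\ge0}$ such that $d(w0)$ is defined exactly when $d(w1)$ is, in which case $2d(w)=d(w0)+d(w1)$. A \textbf{strategy} is a pair $(d,\sigma)$ of a martingale and a partial function $\sigma:\fs\to\N$. After receiving the answers $w$, it has capital $d(w)$ and reads position $\sigma(w)$. It \textbf{succeeds} on $X$ if it makes infinitely many moves on $X$, reads no position twice, and has unbounded capital.
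\end{definition}

The class $\KLR^D$ consists of the sequences on which no partial $D$-computable strategy succeeds. Total strategies define the same class~\cite{MMNRS}. If $\sigma(w)=\pi(|w|)$ for an injection $\pi:\N\to\N$, we speak of an \textbf{injection strategy}. It is a \textbf{permutation strategy} if $\pi$ is bijective, and \textbf{monotonic} if $\pi$ is the identity. This gives the classes $\TMR^D$, $\TPR^D$, $\TIR^D$, $\PMR^D$, $\PPR^D$ and $\PIR^D$. The first letter stands for total or partial, and the second for monotonic, permutation or injection. Allowing more strategies makes the class $\mathbf R^D$ smaller, and so makes $\High(\mathbf R)$ larger.

We need the standard saving trick (see~\cite{BHKM}): for each $D$-computable strategy there is another one whose capital \emph{tends to infinity} on every sequence on which the first succeeds.

\section{Oracles for adaptive strategies}

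A set $T\subseteq\{0,1\}^n$ is \textbf{dense} if $|T|\ge2^{n-1}$. We call $n$ its length.

\begin{theorem}\label{thm:main}
Suppose that $\KLR^D\subseteq\MLR$, and let $h$ be a $D$-computable order. Then $D$ computes a sequence of dense sets of strictly increasing lengths, given as finite lists, such that every string $y$ in any of them satisfies
\[
\K(y)>|y|-h(|y|).
\]
\end{theorem}

For $h(n)=\lfloor n/2\rfloor$ the conclusion plainly fails when $D$ is computable. So the theorem includes the separation $\KLR\ne\MLR$.

Throughout the proof we fix $D$ and $h$ for which the conclusion fails, and we look for a sequence in $\KLR^D\setminus\MLR$. The failure is used in two ways.
\begin{itemize}
\item[(F1)] Every $D$-c.e.\ collection of dense sets of unbounded lengths has a member that contains a string $y$ with $\K(y)\le|y|-h(|y|)$.
\item[(F2)] For every $D$-computable function $f$ there are infinitely many $n$ for which some $N\ge f(n)$ has $\K(N)\le h(n)/2$.
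\end{itemize}
Statement (F1) is immediate. For (F2), note first that $D\not\ge_T\emptyset'$. Indeed, $\emptyset'$ computes $\K$, and by Kraft's inequality the strings of length $n$ with $\K(y)>n-h(n)$ form a dense set once $h(n)\ge1$. Now the halting time of the $e$-th program, if finite, has complexity at most $e+O(1)$. If (F2) failed, $D$ could bound this time by $f(n)$ for a suitably large $n$ found from $e$, and would compute $\emptyset'$.

\subsection{A test that counts ones}

Let $z<N$, and let $y$ be a string of length $n\ge1$, read as a number below $2^n$. Write $S=X(z)+\dots+X(N-1)$ and
\[
E(z,N,y)=\{X:\ \lfloor S/2^n\rfloor\equiv y\pmod{2^n}\}.
\]
Thus $y$ prescribes $n$ middle digits of $S$. A few unread bits are unlikely to affect these digits, whereas many unread bits hide them almost completely.

\begin{lemma}\label{lem:equi}
The sum of $m\ge2^{6n}$ independent fair bits lies in any given residue class modulo $4^n$ with a probability between $(1-4^{-n})4^{-n}$ and $(1+4^{-n})4^{-n}$.
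\end{lemma}

\begin{proof}
Put $R=4^n$ and $\zeta=e^{2\pi\mathrm i/R}$. The probability of the residue $r$ is
\[
\frac1R\sum_{k<R}\zeta^{-kr}\Bigl(\frac{1+\zeta^k}{2}\Bigr)^m.
\]
The summand for $k=0$ is $1$. Each other summand has absolute value at most $\cos(\pi/R)^m\le e^{-4m/R^2}\le e^{-4R}\le R^{-2}$. \qed
\end{proof}

Suppose that $N-z\ge2^{6n}$, and let $E=E(z,N,y)$. This event is a union of $2^n$ residue classes for $S$, so
\begin{equation}\label{eq:measure}
\tfrac34\,2^{-n}\le\lambda(E)\le\tfrac54\,2^{-n}.
\end{equation}
Moreover, if a partial assignment $v$ leaves at least $2^{6n}$ positions of $[z,N)$ free, then
\begin{equation}\label{eq:blind}
\frac{\lambda(E\mid[v])}{\lambda(E)}\le\frac{1+4^{-n}}{1-4^{-n}}\le1+3\cdot4^{-n}.
\end{equation}

Let $U_c$ be the union of all $E(z,N,y)$ with $N-z\ge2^{6|y|}$ and $\K(z,N,y)<|y|-c$. By~\eqref{eq:measure}, each of these sets has measure at most $2^{-c-\K(z,N,y)}$. Hence $(U_c)$ is a Martin-L\"of test. Its definition does not involve $D$.

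\subsection{What the strategies leave unread}

Let $b_1,b_2,\dots$ be a $D$-effective list of all partial $D$-computable strategies with initial capital~$1$. We run them in discrete time. In one step a strategy either waits or reads one new bit. It waits while its next position and bet are being computed, and it waits forever if they turn out to be illegal. By inserting waiting steps, we arrange that \emph{only positions below $t$ are read in the first $t$ steps}.

The \textbf{history} at time $t$ is the partial assignment $v$ of the bits read so far. For fixed $i$ and $t$, the sets $[v]$ form a finite partition of $\cs$, which $D$ can compute. The capital $d_i^t(X)$ of $b_i$ at time $t$ depends only on the history. Under $\lambda$, the process $(d_i^t)_t$ is a nonnegative martingale in the sense of probability theory. It therefore converges almost surely, and it reaches $c$ with probability at most $1/c$.

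To treat all strategies at once, let $\mu$ be the law of $(i,X)$, where $i\ge1$ is chosen with probability $2^{-i}$ and $X$ is chosen independently according to $\lambda$. For a pair $I=(a,N)$ with $a<N$, let $A^t(I)$ be the set of $(i,X)$ such that, by time $t$ on input $X$, the strategy $b_i$ has read all but at most $a$ of the positions below $N$. Put $A(I)=\bigcup_tA^t(I)$. Then
\begin{equation}\label{eq:mono}
A(a,N)\subseteq A(a',N')\qquad\text{whenever }a\le a'<N'\le N.
\end{equation}
The numbers $\mu(A(I))$ and $\mu(A(I)\cup A(J))$ can be approximated from below with oracle $D$, uniformly in $I$ and $J$.

\begin{lemma}\label{lem:stability}
There is a measurable set $H$ such that for every $\eps>0$ there are an increasing $D$-computable function $g$ with $g(a)>a$, and a $D$-c.e.\ set $\mathcal G$ of triples, with the following properties.
\begin{itemize}
\item[(i)] If $(a,N,t)\in\mathcal G$, then $\mu(H\setminus A^t(a,N))<\eps$.
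\item[(ii)] If $(a,N,t)\in\mathcal G$, $a'\ge a$ and $N\ge g(a')$, then $\mu(A(a',N)\setminus H)<\eps$.
\item[(iii)] Let $\mathcal C$ be a $D$-c.e.\ set of pairs $(a,N)$ with $N\ge g(a)$, in which $a$ is unbounded. Then there are $(a,N)\in\mathcal C$ with arbitrarily large $a$ such that $(a,N,t)\in\mathcal G$ for all large $t$.
\end{itemize}
\end{lemma}

\begin{proof}
Define
\[
\gamma=\inf_g\ \limsup_{a\to\infty}\ \mu(A(a,g(a))),
\]
where $g$ ranges over the $D$-computable functions with $g(a)>a$. By~\eqref{eq:mono}, the infimum is the same over increasing functions. Say that $(a',N)$ lies \emph{beyond} $a$ if $a'\ge a$. We use the following observation twice.
\begin{itemize}
\item[$(*)$] Let $\mathcal W$ be a $D$-c.e.\ set of sets $\{I,J\}$, where $I=J$ is allowed. Suppose that for every $a$ it has a member with $I$ and $J$ both beyond $a$. Then, for every $q<\gamma$ and every $a$, it has such a member with $\mu(A(I)\cap A(J))>q$.
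\end{itemize}
To see this, search for a member beyond $a$, and let $f(a)$ be the larger of its two second coordinates. The function $f$ is $D$-computable, and $A(a,f(a))\subseteq A(I)\cap A(J)$ by~\eqref{eq:mono}. By the definition of $\gamma$, the left side has measure above $q$ for infinitely many $a$.

For $k\ge1$ put $\delta_k=2^{-k}$. Choose an increasing $D$-computable $g_k$ with $g_k(a)>a$ and a number $a_k$ such that
\[
\mu(A(a,N))<\gamma+\delta_k\qquad\text{whenever }a\ge a_k\text{ and }N\ge g_k(a).
\]
Choose a rational $q_k\in(\gamma-\delta_k,\gamma)$. Call $(a,N)$ \emph{$k$-good} if $a\ge a_k$, $N\ge g_k(a)$ and $\mu(A(a,N))>q_k$. For fixed $k$, this is a $D$-c.e.\ property.

Consider the sets $\{I,J\}$ of $k$-good pairs with $\mu(A(I)\cup A(J))>q_k+4\delta_k$. They form a $D$-c.e.\ set, and each of them satisfies
\[
\mu(A(I)\cap A(J))<2(\gamma+\delta_k)-q_k-4\delta_k<\gamma-\delta_k.
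\]
By $(*)$, there is a number beyond which there are none. Increase $a_k$ to at least this number. Any two $k$-good pairs now satisfy
\[
\mu(A(I)\mathbin\triangle A(J))=2\mu(A(I)\cup A(J))-\mu(A(I))-\mu(A(J))<8\delta_k.
\]

For each $l$ there is a pair $I_l$ that is $k$-good for all $k\le l$: apply the definition of $\gamma$ to $\max_{k\le l}g_k$. The sets $A(I_l)$ form a Cauchy sequence in measure. Let $H$ be their limit. Then $\mu(A(I)\mathbin\triangle H)\le8\delta_k$ for every $k$-good $I$.

Given $\eps$, take $k$ with $10\delta_k<\eps$ and put $g=g_k$. Let $\mathcal G$ consist of the triples with $a\ge a_k$, $N\ge g(a)$ and $\mu(A^t(a,N))>q_k$. For such a triple, $(a,N)$ is $k$-good and $\mu(A(a,N)\setminus A^t(a,N))<2\delta_k$. This gives~(i). In~(ii), the pair $(a',N)$ is $k$-good by~\eqref{eq:mono}. Finally, (iii) is $(*)$ with $I=J$ and $q=q_k$. \qed
\end{proof}

Fix such a set $H$, and write $H_i=\{X:(i,X)\in H\}$.

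\subsection{Building a sequence in $\KLR^D\setminus\MLR$}

At stage $j\ge1$ we choose a \textbf{block} $[z_j,N_j)$, a string $y_j$ of length $n_j$, and a time $t_j$. We put $t_0=0$ and $E_j=E(z_j,N_j,y_j)$. The rational numbers
\[
C_j=\prod_{k<j}\lambda(E_k)^{-1}\qquad\text{and}\qquad e_j=2^{-j}/C_j
\]
are known before stage $j$. Note that $e_{j+1}\le e_j/2$.

In a run of a strategy, block $j$ is \textbf{opened} once at most $2^{6n_j}$ of its positions are unread. It is \textbf{settled} once the history determines $\lfloor S/2^{n_j}\rfloor$, where $S$ is the number of ones in the block. For $i\le j$ we consider three sets of inputs for $b_i$:
\begin{itemize}
\item $O_{ij}$: block $j$ is opened at some time;
\item $O'_{ij}$: block $j$ is opened by time $t_j$;
\item $B_{ij}$: at time $t_j$ block $j$ is opened but not settled, or $d_i^{t_j}>d_i^{z_j}+2^{-j}$.
\end{itemize}
These sets depend on the length of $y_j$, but not on its bits.

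\begin{lemma}\label{lem:stage}
Stage $j$ can be carried out so that, for all $i\le j$,
\begin{itemize}
\item[(a)] $t_{j-1}\le z_j$, \ $z_j+2^{6n_j}<N_j\le t_j$, \ $n_j\ge j$, \ and $\K(z_j,N_j,y_j)<n_j-j$;
\item[(b)] $\lambda(O_{ij}\setminus H_i)\le e_j$ and $\lambda(H_i\setminus O'_{ij})\le e_j$;
\item[(c)] $\lambda(B_{ij}\mid E_j)\le e_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\eta=e_j/(16j)$. Since the capitals converge almost surely, there is $z=z_j\ge t_{j-1}$ such that
\begin{equation}\label{eq:quiet}
\lambda\{X:\ d_i^t(X)>d_i^z(X)+2^{-j}\text{ for some }t\ge z\}\le\eta\qquad(i\le j).
\end{equation}
Take $g$ and $\mathcal G$ from Lemma~\ref{lem:stability} for $\eps=2^{-j}\eta$. Let $\kappa$ be a constant such that $\K(z,N,y)\le\K(N)+\K(y)+\kappa$ for all $N$ and $y$. Choose $n^*\ge j$ such that $3n2^{-n}\le\eta$ and $h(n)/2>\kappa+j$ for all $n\ge n^*$. Let
\[
\mathcal C=\{(n,N):\ n\ge n^*,\ N\ge g(z+2^{6n}),\ \K(N)\le h(n)/2\}.
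\]
This set is $D$-c.e., and $n$ is unbounded in it by (F2). Call $(n,N,t)\in\mathcal G$ a \emph{candidate} if $(n,N)\in\mathcal C$ and $t\ge N$. The candidates form a $D$-c.e.\ set, and by Lemma~\ref{lem:stability}(iii) they have unbounded $n$.

Consider any candidate in the role of $(n_j,N_j,t_j)$, and let $i\le j$. On $O_{ij}$, at most $z+2^{6n}$ positions below $N$ stay unread. So Lemma~\ref{lem:stability}(ii) gives $\lambda(O_{ij}\setminus H_i)\le2^i\eps\le\eta$. Let $F_i$ be the set of $X$ with $(i,X)\in A^t(n,N)$. Lemma~\ref{lem:stability}(i) gives $\lambda(H_i\setminus F_i)\le\eta$, and $F_i\subseteq O'_{ij}$. Thus every candidate satisfies~(b).

If $X\in F_i$ and $n\le(S\bmod2^n)<2^n-n$, then the block is settled at time $t$, because the unread bits can change $S$ by at most $n$. By Lemma~\ref{lem:equi}, the condition on $S$ fails with probability at most $3n2^{-n}\le\eta$. Therefore $B_{ij}$ is covered by four sets of measure at most $\eta$: the set $O_{ij}\setminus H_i$, the set $H_i\setminus F_i$, the set where the condition on $S$ fails, and the set in~\eqref{eq:quiet}. So $B=\bigcup_{i\le j}B_{ij}$ has measure at most $e_j/4$.

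The events $E(z,N,y)$ with $|y|=n$ partition $\cs$. By~\eqref{eq:measure}, at most a third of them satisfy $\lambda(B\mid E(z,N,y))>e_j$. Hence
\[
T=\{y\in\{0,1\}^n:\ \lambda(B\mid E(z,N,y))\le e_j\}
\]
is dense. The event $B$ concerns only the first $t$ steps of $j$ strategies, so $D$ computes $T$ from the candidate. By (F1), for some candidate the set $T$ contains a string $y$ with $\K(y)\le n-h(n)$. Choose this candidate and $y_j=y$. Then (c) holds, and
\[
\K(z,N,y)\le h(n)/2+n-h(n)+\kappa<n-j.
\]
The other inequalities in (a) hold for every candidate. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Carry out all stages. The blocks are disjoint. Let $\rho$ be the product measure under which block $j$ is uniformly distributed subject to $E_j$, for each $j$, and all remaining bits are fair. Since $E_j\subseteq U_j$, almost every sequence under $\rho$ fails the test $(U_c)$.

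Fix $i$ and write $d^t=d_i^t$. We show that the set of inputs on which $d^t\to\infty$ is $\rho$-null. By the saving trick, it then follows that $\rho$-almost every sequence is in $\KLR^D$, which proves the theorem.

For every history $v$, independence of the blocks gives
\[
\rho([v])=\lambda([v])\prod_k\frac{\lambda(E_k\mid[v])}{\lambda(E_k)}.
\]
Let $\tau_j$ be the first time at which $b_i$ has opened some block $k\ge j$, with $\tau_j=\infty$ if there is no such time. Up to and including time $\tau_j$, each block $k\ge j$ has at least $2^{6n_k}$ unread positions. We apply~\eqref{eq:blind} to these blocks, noting that $\prod_{k\ge1}(1+3\cdot4^{-k})<3$, and the trivial bound to the others. This yields
\begin{equation}\label{eq:density}
\rho([v])\le3C_j\,\lambda([v])\qquad\text{for histories $v$ at times up to and including $\tau_j$.}
\end{equation}

\emph{Two kinds of runs.} Let $j\ge i$. An input with $t_j<\tau_j<\infty$ lies in $H_i\setminus O'_{ij}$, or in $O_{ik}\setminus H_i$ for some $k\ge j$. By~(b), such inputs have $\lambda$-measure at most $e_j+\sum_{k\ge j}e_k\le3e_j$. They form a disjoint union of sets $[v]$ with $v$ a history at time $\tau_j$. So~\eqref{eq:density} gives
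\[
\rho(t_j<\tau_j<\infty)\le9\cdot2^{-j}.
\]
The event $B_{ij}$ depends only on positions below $t_j\le z_{j+1}$. On these positions $\rho$ agrees with $\lambda(\,\cdot\mid E_1\cap\dots\cap E_j)$. Hence, by~(c),
\[
\rho(B_{ij})\le C_j\,\lambda(B_{ij}\mid E_j)\le2^{-j}.
\]

By the Borel-Cantelli lemma, $\rho$-almost every input lies in only finitely many of these events. No block after block $j$ is touched by time $t_j$, so $\tau_j\le t_j$ means that block $j$ itself is opened by then. Almost every input therefore satisfies one of the following.
\begin{itemize}
\item[(1)] $\tau_j=\infty$ for some $j$.
\item[(2)] For some $m$ and all $j\ge m$, block $j$ is settled by time $t_j$ and $d^{t_j}\le d^{z_j}+2^{-j}$.
\end{itemize}

\emph{Runs of the first kind.} Fix $j$. The inputs on which the capital reaches $c$ before time $\tau_j$ form a disjoint union of sets $[v]$ to which~\eqref{eq:density} applies. Their $\lambda$-measure is at most $1/c$, so their $\rho$-measure is at most $3C_j/c$. Thus the capital is bounded $\rho$-almost everywhere on $\{\tau_j=\infty\}$.

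\emph{Runs of the second kind.} Fix $m$. Define $\rho_m$ like $\rho$, but impose only the conditions $E_k$ with $k\ge m$. Then $\rho\le C_m\rho_m$. For $j\ge m-1$, let $G_j$ be the set of inputs that satisfy the requirement in (2) for the indices $m,\dots,j$. In particular, $G_{m-1}=\cs$.

Let $j\ge m$. The set $G_{j-1}$ is a disjoint union of sets $[v]$, where $v$ is a history at time $t_{j-1}$ that settles the blocks $m,\dots,j-1$. Each such $[v]$ is either $\rho_m$-null or contained in $E_m\cap\dots\cap E_{j-1}$. In the second case, $\rho_m(\,\cdot\mid[v])$ and $\lambda(\,\cdot\mid[v])$ agree on the positions below $z_j$. These are the only positions that can be read by time $z_j$, so the game is fair from time $t_{j-1}$ to time $z_j$. Hence
\[
\int_{G_j}d^{t_j}\,d\rho_m\ \le\ \int_{G_{j-1}}d^{z_j}\,d\rho_m+2^{-j}\ =\ \int_{G_{j-1}}d^{t_{j-1}}\,d\rho_m+2^{-j}.
\]
These integrals are therefore bounded as $j\to\infty$. By Fatou's lemma, $\liminf_jd^{t_j}$ is finite $\rho_m$-almost everywhere on $\bigcap_jG_j$, and so also $\rho$-almost everywhere on this set. \qed
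\end{proof}

\subsection{Enumerable oracles and random oracles}

A \emph{difference test} consists of a $\Pi^0_1$ class $P$ and uniformly $\Sigma^0_1$ classes $G_m$ with $\lambda(P\cap G_m)\le2^{-m}$. By a theorem of Franklin and Ng~\cite{FN}, a Martin-L\"of random sequence in $P\cap\bigcap_mG_m$ computes $\emptyset'$. The last part of the next proof follows the method of Bienvenu and Porter for deep $\Pi^0_1$ classes~\cite{BP}.

\begin{corollary}\label{cor:oracles}
Let $D\in\High(\KLR)$. Then $D$ computes a DNC function. Every c.e.\ set and every Martin-L\"of random sequence that computes $D$ also computes $\emptyset'$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $h(n)=\lfloor n/2\rfloor$. Picking one string from a sufficiently long dense set gives a $D$-computable $f$ with $\K(f(e))\ge e$ for all $e$. Since $\K(\varphi_e(e))=O(\log e)$, a finite variant of $f$ is DNC. The claim about c.e.\ sets is then Arslanov's completeness criterion (see~\cite{DH}).

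Let $Z\ge_TD$ be Martin-L\"of random. There is a functional $\Psi$ such that $\Psi^Y(n)$, whenever defined, is a dense set of length $n$, and such that $\Psi^Z(n)$ is defined for infinitely many $n$ and contains only strings with $\K(y)>n/2$. Let $P$ be the $\Pi^0_1$ class of those $Y$ for which no $\Psi^Y(n)$ contains a string with $\K(y)\le n/2$. Let $W_n$ be the class of those $Y$ for which $\Psi^Y(n)$ is defined.

Uniformly in $n$, enumerate a set $S_n\subseteq\{0,1\}^n$ as follows. Wait until the oracles whose set $\Psi^Y(n)$ has appeared and misses the current $S_n$ have measure above $2^{-n/4}$. By averaging, some string lies in $\Psi^Y(n)$ for at least half of these oracles. Add it to $S_n$ and repeat. Each round disposes of new oracles of measure at least $2^{-n/4-1}$, so $|S_n|\le2^{n/4+1}$.

For large $n$, every member of $S_n$ thus has complexity at most $n/2$, and so $\lambda(P\cap W_n)\le2^{-n/4}$. Suitable tails $\bigcup_{n\ge n(m)}W_n$, together with $P$, form a difference test that captures $Z$. \qed
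\end{proof}

\section{Oracles for non-adaptive strategies}

Theorem~\ref{thm:main} applies to all six non-adaptive notions as well. We now show that they fall into two very different groups.

\subsection{$\High(\PPR)=\High(\TMR)$: permutations do not help}

We use the following result of~\cite{BHKM}, in relativized form. It combines their totalization lemma with the averaging technique of Buhrman et al.~\cite{Buhrman}.

\begin{lemma}[\cite{BHKM}]\label{lem:total}
Suppose that a partial $D$-computable permutation strategy is defined at every move on every member of a $\Pi^0_1(D)$ class $\mathcal P$. Then some total $D$-computable martingale succeeds on every member of $\mathcal P$ on which the strategy succeeds.
\end{lemma}

\begin{theorem}\label{thm:ppr}
$\PPR^D\subseteq\MLR$ if and only if $\TMR^D\subseteq\MLR$.
\end{theorem}

\begin{proof}
One direction is trivial. For the other, let $Y\in\TMR^D\setminus\MLR$. Given a string $w$ and a positive total $D$-computable martingale $d$ with $d(w)<2$, let $\mathcal P(w,d)$ be the $\Pi^0_1(D)$ class of all $X\in[w]$ with $d(X\uh n)<2$ for all $n\ge|w|$.

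This class contains a sequence outside $\MLR$, by the restarting argument of Kastermans, Lempp and Miller (see~\cite{BM}). Suppose it does not. For every tail $Y'$ of $Y$, the sequence $wY'$ is not random, so $Y'$ has a non-empty prefix $x$ with $d(wx)\ge2$. Consider the martingale that copies the bets of $x\mapsto d(wx)/d(w)$ until it has gained the factor $2/d(w)$, and then starts again. It succeeds on $Y$, a contradiction.

Start with $w=\epsilon$ and $d=1$. At stage $k$, first extend $w$ properly along a non-random member of $\mathcal P(w,d)$ until $[w]\subseteq V_k$. Then consider the $k$-th partial $D$-computable permutation strategy. If it diverges on some member of $\mathcal P(w,d)$, extend $w$ along that member until the divergence is guaranteed. Otherwise take the martingale $d'$ of Lemma~\ref{lem:total} and replace $d$ by $d+\alpha d'$, where the rational $\alpha>0$ is small enough to keep the value at $w$ below~$2$.

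The classes $\mathcal P(w,d)$ decrease, and the limit $X$ of the strings $w$ belongs to all of them. Every martingale $d'$ that was added is bounded on $X$. So $X\in\PPR^D\setminus\MLR$. \qed
\end{proof}

\subsection{The class $\High(\TIR)$: injections do help}

A \textbf{bounded problem} is a sequence of sets $A_x\subseteq\{0,\dots,b(x)-1\}$, where $b\geq 1$ is a computable function. The sets $A_x$ need not be effective in any way. A \textbf{solution} is a function $f$ with $f(x)\in A_x$ for all $x$. Computing a given set, separating two given sets, and computing a DNC function below a given computable bound are all bounded problems.

\begin{theorem}\label{thm:tir}
Given countably many bounded problems without computable solutions, there is an oracle $D\in\High(\TIR)$ that computes a solution to none of them. In fact, $D$ computes one total martingale and one total injection strategy such that on every sequence outside $\MLR$ at least one of the two succeeds.
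\end{theorem}

The martingale will follow a majorant of the universal test, but it may make a mistake on an interval. The injection strategy has left this interval unread and can repair the mistake at any later time. A Turing functional cannot wait for the repair, since it may never come. We force with effectively closed, upward closed classes, as in~\cite{GMN}. Second moments also play a role in the related construction of~\cite{Liu}.

\paragraph{Targets.}
Let $L$ be the set of nonnegative square-integrable functions on $\cs$, up to equality almost everywhere. For $f\in L$, write $f(w)$ for the average of $f$ on $[w]$. Then $f\le f'$ if and only if $f(w)\le f'(w)$ for all $w$. A \emph{basic open} subset of $L$ is given by finitely many strict rational bounds on such averages. A set is \emph{effectively closed} if its complement is a c.e.\ union of basic open sets. A \emph{step function of level $l$} is a nonnegative rational-valued function of the first $l$ bits. Step functions are dense in $L$ in both norms $\|\cdot\|_1$ and $\|\cdot\|_2$.

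Let $s$ be a step function and $\eps>0$ a rational. By the $L^2$ martingale convergence theorem, the ball $\{f\in L:\|f-s\|_2\le\eps\}$ corresponds to the set of nonnegative real-valued martingales with
\[
2^{-l}\sum_{|w|=l}(f(w)-s(w))^2\le\eps^2\qquad\text{for all }l.
\]
This is an effectively closed subset of a computable product of bounded intervals. So the intersection of the ball with an effectively closed set is effectively compact: one can semi-decide whether it is covered by a given c.e.\ union of basic open sets.

Put $u=\sum_{c\ge2}\mathbf 1_{V_c}$. Then $u\in L$ and $u(\epsilon)\le1/2$. The averages $u(w)$ can be approximated from below, and $u(X\uh m)\to\infty$ for every $X\notin\MLR$.

\paragraph{Records.}
The oracle will be an infinite sequence of entries, and we call its possible finite initial segments \textbf{records}. A record has a \emph{height} $m$. It specifies a positive rational martingale $M$ on the strings of length at most $m$, with $M(\epsilon)=1$, and finitely many \emph{wagers}. The empty record has height $0$ and no wagers. Each entry does one of two things.
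\begin{itemize}
\item It raises the height by one and gives the values of $M$ on the new level.
\item It adds a wager $(I,r)$. Here $I$ is a non-empty interval of positions below the current height, disjoint from the intervals of all earlier wagers, and $r:\{0,1\}^I\to\Q_{\ge0}$. The \emph{cost} of the wager is the mean of $r$.
\end{itemize}

For a record $p$ of height $m$, let $\Pi_p(w)$ be the product of the numbers $1+r(w\uh I)$ over the wagers of $p$. We say that $p$ \textbf{dominates} $f\in L$ if
\[
f(w)<M(w)\,\Pi_p(w)\qquad\text{for all $w$ of length }m.
\]
The functions dominated by $p$ form a downward closed basic open set. If $p$ dominates $f$, we can raise its height, adding no wagers, so that it still dominates $f$. Indeed, $M(w)$ exceeds the mean of $f(w0)/\Pi_p(w)$ and $f(w1)/\Pi_p(w)$, so suitable rational values $M(w0)$ and $M(w1)$ exist.

Write $q\sqsupseteq_\beta p$ if the record $q$ extends $p$, the new wagers of $q$ use only positions at or above the height of $p$, and their total cost is below $\beta$.

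\paragraph{Conditions.}
A \textbf{condition} is a triple $(p,\beta,\mathcal Q)$, where $p$ is a record, $\beta>0$ is rational, and $\mathcal Q\subseteq L$ is effectively closed, upward closed, and has a member dominated by $p$. The condition $(q,\beta',\mathcal Q')$ \emph{extends} it if $q\sqsupseteq_\beta p$, $\mathcal Q'\subseteq\mathcal Q$, and $\beta'$ plus the cost of the new wagers is at most $\beta$. Extension is transitive.

\begin{lemma}\label{lem:avoid}
Let $(A_x)$ be a bounded problem without a computable solution, and let $\Phi$ be a Turing functional. Every condition has an extension for which there is an $x$ such that no further extension has a record $q$ with $\Phi^q(x)\in A_x$.
\end{lemma}

\begin{proof}
Let the condition be $(p,\beta,\mathcal Q)$, with $p$ of height $m$, and let $b$ be the bound of the problem. Choose $f\in\mathcal Q$ and a rational $\delta>0$ such that $p$ dominates $f+2\delta$. Choose a rational $\eps>0$ with $6\cdot2^m\eps<\delta\beta$, and a step function $s$ with $\|f-s\|_2\le\eps$. The set
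\[
\mathcal Q^*=\{f'\in\mathcal Q:\ \|f'-s\|_2\le\eps\}
\]
is effectively compact and contains $f$.

Define a partial computable function $\psi$ as follows. On input $x$, search for $v<b(x)$ such that every member of $\mathcal Q^*$ is dominated by some record $q\sqsupseteq_\beta p$ with $\Phi^q(x)=v$. Output the first $v$ found.

\emph{Case 1: $\psi$ is total.} Then $\psi(x)\notin A_x$ for some $x$. Some $q\sqsupseteq_\beta p$ dominates $f$ and satisfies $\Phi^q(x)=\psi(x)$. For small $\beta'$, the condition $(q,\beta',\mathcal Q)$ is as required.

\emph{Case 2: $\psi(x)$ is undefined for some $x$.} Put $k=b(x)$. For each $v<k$, choose $f_v\in\mathcal Q^*$ that is dominated by no $q\sqsupseteq_\beta p$ with $\Phi^q(x)=v$. Let $g_v=|f_v-f|$, so that $\|g_v\|_1\le2\eps$. Choose step functions $s_v$ of a common level $l>m$ with
\[
\|g_v-s_v\|_1\le\min(\eps,\ 2^{-m}\delta/k),
\]
and put
\[
\hat f=f+\delta+\sum_{v<k}|g_v-s_v|.
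\]
Then $\hat f\in\mathcal Q$ by upward closure. Also $p$ dominates $\hat f$, because $\hat f(w)\le f(w)+2\delta$ for $|w|=m$. Furthermore,
\begin{equation}\label{eq:repair}
\|s_v\|_1\le3\eps\qquad\text{and}\qquad f_v\le\hat f+s_v\le\hat f\cdot(1+s_v/\delta).
\end{equation}

Raise the height of $p$ to $l$, adding no wagers, to obtain a record $p'$ that dominates $\hat f$. Let $\mathcal Q'$ consist of the members of $\mathcal Q$ that are dominated by no record $q\sqsupseteq_{\beta/2}p'$ for which $\Phi^q(x)$ converges to a value below $k$. This set is effectively closed and upward closed. We claim that $\hat f\in\mathcal Q'$.

Suppose instead that $q\sqsupseteq_{\beta/2}p'$ dominates $\hat f$ and $\Phi^q(x)=v<k$. No wager of $q$ meets the interval $I=[m,l)$. Append to $q$ the wager $(I,r)$ with
\[
r(y)=\max_{|w|=m}s_v(wy)/\delta,
\]
and call the result $q'$. The cost of this wager is at most $2^m\|s_v\|_1/\delta<\beta/2$, so $q'\sqsupseteq_\beta p$. The function $s_v$ is constant on each cylinder whose length is the height of $q$. Hence~\eqref{eq:repair} shows that $q'$ dominates $f_v$. But $\Phi^{q'}(x)=v$, contrary to the choice of $f_v$. This proves the claim.

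So $(p',\beta/2,\mathcal Q')$ is a condition, and it extends the given one. The record $q$ of any further extension satisfies $q\sqsupseteq_{\beta/2}p'$ and dominates a member of $\mathcal Q'$. Therefore $\Phi^q(x)$ does not converge to a value below $k$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:tir}]
Start with the empty record, $\beta=1$ and $\mathcal Q=\{f\in L:f\ge u\}$. Apply Lemma~\ref{lem:avoid} in turn to every pair of a functional and one of the given problems. Between two applications, raise the height by one and add a wager with $r=0$ on the new position. Let $p_0,p_1,\dots$ be the resulting records, with heights $m_0,m_1,\dots$, and let $D$ be their union. By the lemma, $D$ computes no solution to any of the problems.

The oracle computes the total martingale $M$. It also computes the following total injection strategy. Go through the infinitely many wagers in the order in which they appear in $D$. For a wager $(I,r)$ of cost $c$, read the positions of $I$ from left to right, and bet so that the capital is multiplied by $(1+r(X\uh I))/(1+c)$. These bets are fair, since the factor has mean~$1$. The intervals are disjoint, and their order does not depend on $X$. The costs sum to at most~$1$. So after the wagers of $p_k$, the strategy has capital at least $\Pi_{p_k}(X\uh m_k)/e$.

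Each $p_k$ dominates $u$. For $X\notin\MLR$ we therefore have
\[
M(X\uh m_k)\cdot\Pi_{p_k}(X\uh m_k)>u(X\uh m_k)\to\infty.
\]
One of the two factors is unbounded, so one of the two strategies succeeds on~$X$. \qed
\end{proof}

\begin{corollary}\label{cor:weak}
Some $D\in\High(\TIR)$ computes no computably bounded DNC function. Such an oracle computes no Martin-L\"of random sequence. For this oracle and $h(n)=\lfloor n/2\rfloor$, the lengths in Theorem~\ref{thm:main} cannot be bounded by a computable function.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:tir} to the DNC problems for all computable bounds. A random sequence, or dense sets of the stated kind with computably bounded lengths, would yield a computably bounded function $f$ with $\K(f(e))\ge e$ for almost all $e$. A finite variant of $f$ would be DNC. \qed
\end{proof}

We collect the results.

\begin{theorem}
The relations in Figure~\ref{fig:summary} hold. All the classes shown there are properly contained in the class of oracles that compute a DNC function. A c.e.\ or Martin-L\"of random oracle belongs to any one of them if and only if it computes $\emptyset'$.
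\end{theorem}

\begin{proof}
The inclusions follow from the definitions, and the equalities in the first two columns from Theorem~\ref{thm:ppr}. Every member of $\High(\TMR)$ computes a Martin-L\"of random sequence~\cite{FSY}, so Corollary~\ref{cor:weak} gives the strict inclusions. Every oracle above $\emptyset'$ has PA degree and thus lies in $\High(\TMR)$~\cite{FSY}. The rest follows from Corollary~\ref{cor:oracles}, since there are incomplete Martin-L\"of random sequences and each of them computes a DNC function. \qed
\end{proof}

\setlength{\fboxsep}{1.5ex}
\begin{figure}[h]
\begin{center}
\framebox{\small
\begin{tabular}{r|ccccccc}
 & monotonic & & permutation & & injection & & adaptive\\
\hline
total\, & $\High(\TMR)$ & $=$ & $\High(\TPR)$ & $\subsetneq$ & $\High(\TIR)$ & $\subseteq$ & $\High(\KLR)$\\
 & \rotatebox{90}{$=$} & & \rotatebox{90}{$=$} & & \rotatebox{90}{$\supseteq$} & & \rotatebox{90}{$=$}\\
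partial\, & $\High(\PMR)$ & $=$ & $\High(\PPR)$ & $\subsetneq$ & $\High(\PIR)$ & $\subseteq$ & $\High(\KLR)$
\end{tabular}}
\end{center}
\caption{The oracles with which each type of strategy catches all sequences outside $\MLR$}\label{fig:summary}
\end{figure}

We do not know whether either of the inclusions $\High(\TIR)\subseteq\High(\PIR)\subseteq\High(\KLR)$ is strict, or whether the necessary condition of Theorem~\ref{thm:main} is also sufficient.

\end{document}
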